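# The zero-area deformation of the vortex equations for all aspherical targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Wehrheim proved that, for a linear torus action on $\mathbb C^N$, switching off the coupling in the symplectic vortex equations is a homotopy of regular moduli problems. He left the case of aspherical targets open for lack of a $C^0$ bound. We prove the theorem for every symplectically aspherical Hamiltonian torus manifold with proper moment map, using almost complex structures that are stretched at infinity. A counterexample shows that the usual convex almost complex structures do not suffice. We also prove a nonabelian version in every genus. The same estimate removes the convexity hypothesis from the definition of the vortex invariants, for all compact connected groups.

## 1. Introduction

### Setting

Let $G$ be a compact connected Lie group, with an invariant inner product on $\mathfrak g$. Write $\xi^{\mathfrak z}$ for the projection of $\xi\in\mathfrak g$ to the centre $\mathfrak z$. Let $(X,\omega)$ be a connected Hamiltonian $G$-manifold without boundary, with equivariant moment map $\mu:X\to\mathfrak g$. We use the conventions of [CGMS], so $\iota(X_\xi)\omega=d\langle\mu,\xi\rangle$. Our only standing assumptions are:

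* $\mu$ is proper;
* $X$ is symplectically aspherical, that is, $[\omega]$ vanishes on $\pi_2(X)$.

Let $\mathcal J$ be the space of invariant compatible almost complex structures, and put $g_J=\omega(\cdot,J\cdot)$.

Let $P$ be a principal $G$-bundle over a closed connected Riemann surface $\Sigma$ with a metric of area $|\Sigma|$. For a section $s$ of the adjoint bundle $\mathfrak g_P$ put $\overline s=|\Sigma|^{-1}\int_\Sigma s^{\mathfrak z}\in\mathfrak z$. The element $\kappa=\overline{*F_A}$ does not depend on the connection $A$. For $\tau\in\mathfrak z$ and $\varepsilon\in[0,1]$, consider the following equations for $A$ and an equivariant map $u:P\to X$:

$$
\bar\partial_{J,A}u=0,\qquad *F_A-\kappa+\varepsilon\big(\mu(u)-\overline{\mu(u)}\big)=0,\qquad \overline{\mu(u)}=\tau. \tag{$*_\varepsilon$}
$$

For a torus this is Wehrheim's deformation [W, §7.2]. At $\varepsilon=1$ it gives the vortex equations

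$$
\bar\partial_{J,A}u=0,\qquad *F_A+\mu(u)=\sigma \tag{1}
$$

with $\sigma=\tau+\kappa$. At $\varepsilon=0$ the curvature equation no longer involves $u$. We consider solutions in a class $B\in H_2^G(X;\mathbb Z)$ and put
$$E(\tau,B)=\langle[\omega-\mu+\tau],B\rangle .$$

These equations define a $G$-equivariant Fredholm section over the Hilbert manifold $\mathcal B$ of pairs $(u,A)$ modulo based gauge transformations. Such a section, with an orientation, is a *regular $G$-moduli problem* if its zero set is compact and has finite stabilizers. It then has an Euler class $H^*_G(\mathcal B)\to\mathbb R$. A *homotopy* is a family of such problems over a compact interval whose total zero set is compact. Homotopic problems have the same Euler class [CMS]; see also [W, §5.1].

### Previous results

Cieliebak, Gaio, Mundet and Salamon [CGMS] define the vortex invariants from the Euler class of (1). In addition to our two assumptions they need a *convex structure for $\sigma$*. This is a pair $(f,J)$, with $J\in\mathcal J$ and $f:X\to[0,\infty)$ smooth, proper and invariant, such that outside a compact set

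$$
\operatorname{Hess}f(v,v)+\operatorname{Hess}f(Jv,Jv)\ge0,\qquad df\big(JX_{\mu(x)-\sigma}(x)\big)\ge0. \tag{2}
$$

Convexity has remained the standard hypothesis for noncompact targets; see, for example, [Z2] and [Wo, §3.2].

Wehrheim [W, Theorem 7.3] proved that $(*_\varepsilon)$ is a homotopy of regular moduli problems when a torus acts linearly on $\mathbb C^N$ with proper moment map, $J=i$, and $\tau$ is regular. In [W, §8] he raises the case of general aspherical targets and explains that a $C^0$ bound on $u$ is missing.

González and Woodward [GW] treated the zero-area limit for nonabelian groups, with $\Sigma=S^2$ and $X$ compact. This does not cover Wehrheim's question, since an aspherical manifold with a nontrivial Hamiltonian action is noncompact. I know of no later solution of that question.

### New results

Call $P$ *coprime* if, for every connection with $*F_A=\kappa$, the only parallel sections of $\mathfrak g_P$ are the constants in $\mathfrak z$. Every torus bundle is coprime. So is a $U(n)$-bundle of degree prime to $n$, because the eigenbundles of a parallel endomorphism all have the same slope.

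In §3 we define a class $\mathcal J_{\rm adm}\subset\mathcal J$ of *admissible* structures, independent of $\Sigma,P,B,\tau,\varepsilon$. It is always nonempty. In fact every $J\in\mathcal J$ agrees with an admissible structure on any prescribed compact set.

**Theorem A.** *Let $J$ be admissible, let $\Sigma$ have any genus, and let $P$ be coprime.*

1. *There is a constant $C$, independent of $\varepsilon\in[0,1]$, $\tau$ and $B$, such that every solution of $(*_\varepsilon)$ in the class $B$ satisfies*
$$\max|\mu(u)|\le C\big(1+|\tau|+E(\tau,B)\big).$$
2. *For fixed $\tau$ and $B$, the space of solutions $(\varepsilon,u,A)$ with $\varepsilon\in[0,1]$ is compact in $C^\infty$ modulo gauge transformations.*
3. *If $G$ is a torus and $\tau$ is a regular value of $\mu$, then $(*_\varepsilon)$, $0\le\varepsilon\le1$, is a homotopy of regular $G$-moduli problems. For general $G$, if $\tau$ is a regular value of $\mu^{\mathfrak z}$, the same holds on some interval $[0,\varepsilon_0]$ with $\varepsilon_0>0$.*

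The next theorem shows that admissible structures give the usual invariants whenever those are defined.

**Theorem B.** *Let $G$ and $P$ be arbitrary and $\sigma\in\mathfrak z$. Assume one of the following:*

* *$G$ is a torus and $\sigma-\kappa$ is a regular value of $\mu$;*
* *the closed ball of some radius $r$ about $\sigma$ consists of regular values of $\mu$, and $r^2|\Sigma|\ge E(\sigma,B)$.*

*Then (1) is a regular $G$-moduli problem for every admissible $J$, and its Euler class does not depend on $J$. If a convex structure $(f,J_c)$ for $\sigma$ exists, this Euler class equals the one defined with $J_c$.*

The second alternative holds for every central regular value once the area is large. Thus the vortex invariants exist without convexity, and those of [CGMS] do not depend on the convex structure.

Finally, we examine what happens to the deformation if one insists on a convex $J$.

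**Theorem C.** *Let $G$ be a torus.*

1. *Let $(f,J)$ be convex for $\tau$, with $df(JX_\kappa)\le Cf$ outside a compact set. Suppose that some component $\langle\mu,\zeta\rangle$ is proper and bounded below. Then parts 2 and 3 of Theorem A hold for $J$.*
2. *The growth condition cannot be dropped. For the standard circle action on $(\mathbb R^2,\omega_0)$ there is a pair $(f,J)$, convex for all $\tau$ and with $g_J$ a complete Kähler metric, such that for suitable $\Sigma,P,\tau$ both $(*_0)$ and $(*_1)$ are regular moduli problems but their Euler classes differ.*

Part 1 contains Wehrheim's theorem as stated. Part 2 shows that its literal extension to the setting of [CGMS] is false, so some restriction on $J$ in Theorem A is necessary.

### Method and credits

Asphericity implies that, after a central shift, the Hamiltonian $|\mu|$ has no short periodic orbits where it is positive (§2). We stretch $J$ across its level sets (§3). An elementary level-set argument then bounds the oscillation of $|\mu(u)|$ by the energy (§4). It uses neither a maximum principle nor the curvature equation, which is why it is uniform in $\varepsilon$.

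Stretching along a continuum of energy levels is an idea of Fish and Hofer [FH]; see also [Pr]. Isoperimetric and holonomy inequalities for vortices appear in Ziltener's work [Z1]. The combination of the coarea formula with the isoperimetric inequality is in the style of Talenti. The splicing argument in §6 is modelled on Groman's [Gr].

Throughout, $\|\cdot\|$ is the $L^2$ norm over $\Sigma$.

## 2. The norm of the moment map

**Lemma 1.** *There is $\tau_0\in\mathfrak z$ such that $\mu(x)-\tau_0$ is orthogonal to the stabilizer algebra $\mathfrak g_x$ for every $x\in X$.*

*Proof.* Let $X_G$ be the Borel construction, and consider the exact sequence
$$\pi_2(X)\to\pi_2(X_G)\to\pi_2(BG).$$
The class $[\omega-\mu]$ defines a homomorphism $\pi_2(X_G)\to\mathbb R$ that vanishes on the image of $\pi_2(X)$. It therefore descends to a subgroup of $\pi_2(BG)$, and extends to $\pi_2(BG)$ because $\mathbb R$ is divisible. Since $BG$ is simply connected,
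$$\operatorname{Hom}(\pi_2(BG),\mathbb R)=H^2(BG;\mathbb R)=\mathfrak z.$$
Hence $[\omega-\mu+\tau_0]$ vanishes on $\pi_2(X_G)$ for some $\tau_0\in\mathfrak z$.

Let $S\subset G_x$ be a circle. The fixed point $x$ gives a map $BS\to X_G$. It pulls our class back to the linear form $-\langle\mu(x)-\tau_0,\cdot\rangle$ on $\operatorname{Lie}S$, viewed as an element of $H^2(BS;\mathbb R)$. This element vanishes on $\pi_2(BS)$, so it is zero. The Lie algebras of such circles span $\mathfrak g_x$. ∎

Subtracting $\tau_0$ from $\mu$, $\tau$ and $\sigma$ changes none of our equations. **From now on $\tau_0=0$.** Put
$$H=|\mu|,\qquad X^\circ=\{H>0\},\qquad n=\mu/|\mu|\ \text{ on }X^\circ.$$
If $X^\circ$ is empty, then $X$ is compact and all $C^0$ bounds below are trivial. Assume it is nonempty.

On $X^\circ$ we have $dH=\omega(R,\cdot)$, where $R(x)=X_{n(x)}(x)$. By equivariance of $n$, the flow of $R$ is
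$$\psi_t(x)=\exp(tn(x))\cdot x .$$

**Lemma 2.** *The vector field $R$ has no zeros, and there is $t_0>0$ such that $\psi_t(x)\ne x$ for all $x\in X^\circ$ and $0<t\le t_0$.*

*Proof.* The unit vector $n(x)$ is orthogonal to $\mathfrak g_x$, so $R(x)\neq0$. Thus $H:X^\circ\to(0,\infty)$ is a proper invariant submersion. For an invariant metric, the flow of $\nabla H/|\nabla H|^2$ identifies all levels equivariantly with the compact manifold $H^{-1}(1)$. So only finitely many conjugacy classes of stabilizers occur in $X^\circ$.

For a closed subgroup $K\subset G$, the map $\mathfrak k^\perp\to G/K$, $\xi\mapsto\exp(\xi)K$, is injective on a closed ball of some radius $t_K>0$. The same radius works for all conjugates of $K$. Let $t_0$ be the least of these radii over the finitely many classes. ∎

We fix $t_0$ for the rest of the paper.

## 3. Admissible almost complex structures

Given $J\in\mathcal J$, define on $X^\circ$
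$$
\rho=g_J(R,R),\qquad \alpha=\rho^{-1}g_J(R,\cdot),\qquad N=\rho^{-1}JR,\qquad W=\operatorname{span}(R,JR)^\perp .
$$
The bundle $W$ is $J$-invariant. Every tangent vector splits as $w=w_W+\alpha(w)R+dH(w)N$, and

$$
|w|^2=|w_W|^2+\rho\,\alpha(w)^2+\rho^{-1}dH(w)^2,\qquad dH(Jw)=\rho\,\alpha(w). \tag{3}
$$

Let $d(\gamma)$ be the bi-invariant distance from $\gamma\in G$ to the identity.

**Lemma 3.** *For each compact interval $I\subset(0,\infty)$ there is a constant $C$ with the following property. Let $h\in I$, and let $x:[0,1]\to H^{-1}(h)$ be a smooth path with $\alpha(\dot x)\ge0$ and $x(1)=\gamma x(0)$. Put*
$$a=\int_0^1\alpha(\dot x)\,ds,\qquad \ell=\int_0^1|\dot x_W|\,ds .$$
*If $a\le t_0$, then*

$$
a\le C\big(\ell^2+d(\gamma)\big). \tag{4}
$$

*Proof.* Embed $X$ as a closed submanifold of a Euclidean space. In this proof lengths and distances are Euclidean, and $\lesssim$ hides constants depending only on the geometry near the compact invariant set $K=H^{-1}(I)$. Write $d=d(\gamma)$.

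The quotient $|\psi_t(y)-y|/t$ extends continuously to $t=0$ with value $|R(y)|$. By Lemma 2 and compactness,

$$
t\lesssim|\psi_t(y)-y|\qquad(y\in K,\ 0\le t\le t_0). \tag{5}
$$

Put $a(s)=\int_0^s\alpha(\dot x)\in[0,a]$ and $y(s)=\psi_{a-a(s)}(x(s))$. Since $\dot x=\dot x_W+\alpha(\dot x)R$, we have $\dot y=d\psi_{a-a(s)}(\dot x_W)$. So $y$ is a path of length $\lesssim\ell$ from $\psi_a(x(0))$ to $x(1)$. A shortest geodesic in $G$ gives a path $x'$ in $K$ of length $\lesssim d$ from $x(1)$ to $x(0)$. By (5), $a\lesssim\ell+d$.

It follows that the loop formed by $x$ and $x'$ has length $L\lesssim a+\ell+d\lesssim\ell+d$. Extend $\alpha$ from a neighbourhood of $K$ to a compactly supported smooth one-form on the Euclidean space. Subtracting its constant value at $x(0)$ shows that its integral over the loop is $\lesssim L^2$ in absolute value. Its integral over $x'$ is $\lesssim d$ in absolute value. Hence $a\lesssim(\ell+d)^2+d$. Since $d\le\operatorname{diam}G$, this gives (4). ∎

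Let $C_J(h)\ge 0$ be the least constant for which (4) holds on the level $h$. By Lemma 3 it is locally bounded in $h$.

**Definition.** The structure $J$ is *stretched at the level $h>0$* if

$$
t_0\,C_J(h)\max_{H^{-1}(h)}\rho\le1 . \tag{6}
$$

It is *admissible* if it is stretched at all sufficiently large levels and, for some constant $c$,

$$
|X_\xi|^2_{g_J}\le c\,(1+H)\,|\xi|^2\qquad\text{for all }\xi\in\mathfrak g. \tag{7}
$$

Condition (6) depends only on $J$ along $H^{-1}(h)$. Admissibility is unaffected by changing $J$ on a compact set.

We will use the polar decomposition. For an invariant Riemannian metric $g$, define $S$ by $\omega=g(S\cdot,\cdot)$ and put $J(g)=S|S|^{-1}\in\mathcal J$. This construction is pointwise and smooth. It satisfies $J(g_J)=J$ and $g_{J(g)}=g(|S|\cdot,\cdot)$. In particular, two structures $J,J'$ can be *spliced* with an invariant cutoff function $\beta$ by forming $J\big((1-\beta)g_J+\beta g_{J'}\big)$.

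**Proposition 4.** *Admissible structures exist, and can be chosen to agree with any given element of $\mathcal J$ on any given compact set.*

*Proof.* By splicing, it suffices to construct one.

*Step 1: arranging (7).* Fix $x\in X$. On $\mathfrak g_x^\perp$ consider the skew form
$$\omega(X_\xi(x),X_{\xi'}(x))=\pm\langle\mu(x),[\xi,\xi']\rangle .$$
Its norm is at most $c_0H(x)$, where $c_0\ge1$ depends only on $\mathfrak g$. Choose an orthonormal basis $e_i,f_i,z_j$ of $\mathfrak g_x^\perp$ in which the only nonzero pairings are those of $e_i$ with $f_i$, with values $s_i\in(0,c_0H(x)]$. The vectors
$$s_i^{-1/2}X_{e_i}(x),\qquad s_i^{-1/2}X_{f_i}(x),\qquad X_{z_j}(x)$$
are linearly independent and extend to a symplectic basis of $T_xX$. Declaring that basis orthonormal gives a compatible metric at $x$ satisfying (7) with $c=c_0$. Extend it to a compatible metric near $x$ satisfying (7) with $c=2c_0$.

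Patch these metrics by a partition of unity and average over $G$. The resulting invariant metric $g$ still satisfies (7). It also satisfies $|\omega(v,w)|\le\frac12(|v|_g^2+|w|_g^2)$, since every compatible metric does. So $S$ has operator norm at most $1$, and $J_0=J(g)$ has $g_{J_0}\le g$. Thus $J_0$ satisfies (7).

*Step 2: stretching.* Let $\rho_0,\alpha,N,W$ be the data of $J_0$. Take a smooth function $\chi:(0,\infty)\to(0,1]$ equal to $1$ on $(0,1]$, and put $\rho=\chi(H)\rho_0$. Define
$$J|_W=J_0|_W,\qquad JR=\rho N,\qquad JN=-\rho^{-1}R .$$
This extends by $J_0$ over $\mu^{-1}(0)$ to an element of $\mathcal J$. It has the same $\alpha$, the same $W$ and the same metric on $W$ as $J_0$. Therefore $C_J(h)=C_{J_0}(h)$ for every choice of $\chi$. By local boundedness, we can choose $\chi$ so that (6) holds for all $h\ge2$.

Finally, $dH(X_\xi)=0$ and $\rho\le\rho_0$. By (3) the length of $X_\xi$ has not increased, so (7) persists. ∎

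## 4. The oscillation estimate

For a pair $(u,A)$ write
$$D=\tfrac12\|d_Au\|^2,\qquad \varphi=H\circ u:\Sigma\to[0,\infty).$$

**Theorem 5.** *There is a constant $C_\Sigma$, depending only on $\Sigma$ and $G$ with their metrics, with the following property. Let $J\in\mathcal J$, and let $(u,A)$ be any smooth pair with $\bar\partial_{J,A}u=0$. Suppose that $J$ is stretched at every level of an interval $I\subset\varphi(\Sigma)\cap(0,\infty)$. Then*
$$
t_0\,|I|\le D+C_\Sigma\big(1+\|F_A\|\big).
$$

*Proof.* **Step 1: holonomy.** The holonomy $\gamma$ of $A$ around an embedded smooth loop of length $\lambda$ in $\Sigma$ satisfies

$$
d(\gamma)\le\Lambda\lambda,\qquad \Lambda:=c_1(1+\|F_A\|), \tag{8}
$$

where $c_1$ depends only on $\Sigma$ and $G$.

Indeed, there is $\lambda_0>0$ such that a loop with $\lambda\le\lambda_0$ lies in a chart and bounds a disc $U$ of area at most a constant times $\lambda^2$. Identify $U$ with the unit disc and use the radial gauge. There $\partial_rA_\theta=F_{r\theta}$, so
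$$d(\gamma)\le\int_{\partial U}|A_\theta|\,d\theta\le\int_U|F_A|\le|U|^{1/2}\|F_A\| .$$
For $\lambda>\lambda_0$, use $d(\gamma)\le\operatorname{diam}G$.

**Step 2: level curves.** Work where $\varphi>0$, and write $\rho$ for $\rho\circ u$. Let $v$ be a unit tangent vector of $\Sigma$ and $w=d_Au(v)$. Then $d_Au(jv)=Jw$, where $j$ is the complex structure of $\Sigma$. Hence $e:=|w_W|^2$ does not depend on $v$, and (3) gives

$$
\tfrac12|d_Au|^2=e+\rho^{-1}|d\varphi|^2,\qquad \alpha(w)=\rho^{-1}d\varphi(jv). \tag{9}
$$

By Sard's theorem, almost every $h\in I$ is a regular value of $\varphi$. For such $h$, the set $\Gamma_h=\varphi^{-1}(h)$ is a nonempty finite union of embedded circles. Orient them by the unit tangent $v$ with $jv=\nabla\varphi/|\nabla\varphi|$. Then $\alpha(w)=|d\varphi|/\rho>0$. Define, using arc length on $\Gamma_h$,
$$
a=\int_{\Gamma_h}\frac{|d\varphi|}{\rho},\qquad
b=\int_{\Gamma_h}\frac{e}{|d\varphi|},\qquad
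q=\int_{\Gamma_h}\frac1{|d\varphi|},\qquad
\ell=\int_{\Gamma_h}\sqrt e,\qquad
\lambda=\int_{\Gamma_h}1 .
$$
By (9) and the coarea formula,

$$
\int_I(a+b)\,dh\le D. \tag{10}
$$

Put $\delta=\max_{H^{-1}(h)}\rho$. Then $\int_{\Gamma_h}|d\varphi|\le\delta a$, so the Cauchy–Schwarz inequality gives

$$
\ell^2\le\delta ab,\qquad \lambda^2\le\delta aq. \tag{11}
$$

**Step 3: the cost of one level.** We claim that, at every regular value $h\in I$,

$$
t_0\le a+b+\Lambda\,q/\lambda. \tag{12}
$$

This is clear if $a>t_0$, so suppose $a\le t_0$. Lift a component of $\Gamma_h$ horizontally to $P$ and apply $u$. This gives a path in $H^{-1}(h)$ with velocity $d_Au(v)$, whose endpoints differ by the holonomy. Lemma 3 applies to it. Summing over the components and using (8), then (11), then (6), we get
$$
a\le C_J(h)\big(\ell^2+\Lambda\lambda\big)\le C_J(h)\,\delta\,a\Big(b+\Lambda\frac q\lambda\Big)\le\frac a{t_0}\Big(b+\Lambda\frac q\lambda\Big).
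$$
Since $a>0$, (12) follows.

**Step 4: integration.** The area $m(h)$ of $\{\varphi>h\}$ is monotone in $h$, and $m'=-q$ at regular values. The isoperimetric inequality on the closed connected surface $\Sigma$ gives $\lambda\ge c_2\min(m,|\Sigma|-m)^{1/2}$ with $c_2>0$. Put
$$\Psi(s)=\int_0^s\min(r,|\Sigma|-r)^{-1/2}\,dr .$$
The function $\Psi\circ m$ is monotone, so
$$
\int_I\frac q\lambda\,dh\le-\frac1{c_2}\int_I(\Psi\circ m)'\,dh\le\frac{\Psi(|\Sigma|)}{c_2}<\infty .
$$
Integrating (12) over $I$ and using (10) proves the theorem, with $C_\Sigma=c_1\Psi(|\Sigma|)/c_2$. ∎

## 5. Proof of Theorem A

We use the following form of the energy identity [CGMS, Proposition 2.2]. If $\bar\partial_{J,A}u=0$ and $u$ represents $B$, then for every $\tau\in\mathfrak z$

$$
D=E(\tau,B)+\int_\Sigma\langle\mu(u)-\tau,*F_A\rangle . \tag{13}
$$

### 5.1. The uniform bound

**Lemma 6.** *If $P$ is coprime, there are $\eta,C>0$ such that*
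$$\|s\|\le C\|d_As\|$$
*whenever $\|{*F_A}-\kappa\|\le\eta$ and $s$ is a section of $\mathfrak g_P$ with $\overline s=0$.*

For a torus this is the ordinary Poincaré inequality.

*Proof.* Otherwise there are $A_k,s_k$ with
$$\|{*F_{A_k}}-\kappa\|\to0,\qquad \overline{s_k}=0,\qquad\|s_k\|=1,\qquad\|d_{A_k}s_k\|\to0 .$$
By Uhlenbeck's weak compactness theorem [KW, Theorem A], after gauge transformations a subsequence of $A_k$ converges weakly in $W^{1,2}$, and so strongly in $L^4$. The limit $A$ has $*F_A=\kappa$. It is a weak Yang–Mills connection, so after one more gauge transformation it is smooth [KW, Chapter 9].

By Kato's inequality and the Sobolev embedding, $s_k$ is bounded in $L^4$. Hence
$$d_As_k=d_{A_k}s_k-[A_k-A,s_k]\to0\quad\text{in }L^2 .$$
A subsequence of $s_k$ therefore converges in $L^2$ to a parallel section $s$ with $\|s\|=1$ and $\overline s=0$. This contradicts coprimality. ∎

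Let $(u,A)$ solve $(*_\varepsilon)$. Put
$$E=E(\tau,B),\qquad y=\|\mu(u)-\tau\|,\qquad M=\max\varphi .$$
The equations give $*F_A=\kappa-\varepsilon(\mu(u)-\tau)$ and $\int_\Sigma\langle\mu(u)-\tau,\kappa\rangle=0$. So (13) yields

$$
D+\varepsilon y^2=E,\qquad \|{*F_A}-\kappa\|=\varepsilon y\le\sqrt E. \tag{14}
$$

In the rest of this subsection, $C$ denotes constants independent of $\varepsilon,\tau,B$ and the solution.

Suppose $J$ is stretched at all levels $h\ge h_0>0$. Apply Theorem 5 to the interval $\varphi(\Sigma)\cap[h_0,\infty)$. With (14) this gives

$$
M\le h_0+\min\varphi+C(1+E). \tag{15}
$$

It remains to bound $\min\varphi$. If $y>E/\eta$, then $\|{*F_A}-\kappa\|=\varepsilon y\le E/y<\eta$, and Lemma 6 applies to $s=\mu(u)-\tau$. We have $d_As=d\mu(d_Au)$, and (7) gives $|d\mu(w)|^2\le c(1+H)|w|^2$. Thus in this case $y\le C\sqrt{(1+M)E}$. In either case,
$$
\min\varphi\le|\tau|+|\Sigma|^{-1/2}y\le|\tau|+CE+C\sqrt{(1+M)E}.
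$$
The last term is at most $\frac12(1+M)+\frac12C^2E$. Substituting into (15) and absorbing $M/2$ proves part 1.

### 5.2. Compactness

Once the images are bounded, compactness follows by standard arguments. We check that they are uniform in $\varepsilon$.

**Lemma 7.** *Let $J_k\to J$ in $\mathcal J$ in the $C^\infty_{\rm loc}$ topology, and let $\sigma_k\in\mathfrak z$ and $\varepsilon_k\ge0$ be bounded. Suppose that*
$$\bar\partial_{J_k,A_k}u_k=0,\qquad *F_{A_k}=\sigma_k-\varepsilon_k\mu(u_k),$$
*that $\|d_{A_k}u_k\|$ is bounded, and that all $u_k$ take values in one compact set. Then a subsequence converges in $C^\infty$ after gauge transformations.*

*Proof.* We may assume $\sigma_k\to\sigma$ and $\varepsilon_k\to\varepsilon$. The curvatures are uniformly bounded. Fix $p>2$. By Uhlenbeck's theorem we may assume that $A_k$ is bounded in $W^{1,p}$.

Suppose that $r_k=\max|d_{A_k}u_k|\to\infty$. Rescale by $r_k$ about a maximum point, in a local trivialization. The rescaled connection forms tend to zero in $W^{1,p}_{\rm loc}$, and the rescaled maps have bounded gradients. Elliptic estimates [MS, Appendix B] give a subsequence converging in $C^1_{\rm loc}$ to a nonconstant $J$-holomorphic plane with finite energy and relatively compact image. Removal of singularities gives a sphere of positive symplectic area, contradicting asphericity.

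So $du_k$ is uniformly bounded, and a subsequence of $(u_k,A_k)$ converges weakly in $W^{1,p}$ and uniformly to a solution of the limiting equations. We now follow [CGMS, Theorems 3.1 and 3.2]. If $A=A_0+\theta$ is in Coulomb gauge relative to a smooth connection $A_0$, then
$$
d_{A_0}^*\theta=0,\qquad *d_{A_0}\theta=\sigma-\varepsilon\mu(u)-*F_{A_0}-\tfrac12*[\theta\wedge\theta].
$$
For $m\ge1$, a $W^{m,p}$ bound on $(u,\theta)$ thus gives a $W^{m+1,p}$ bound on $\theta$. The Cauchy–Riemann equation then gives one on $u$. The parameters enter only as bounded coefficients of lower-order terms.

Using the local slice theorem [CGMS, Appendix B], apply this first to the limit, which becomes smooth after a gauge transformation. Then apply it to the sequence, in Coulomb gauge relative to the limit. This bounds all derivatives. ∎

The same bootstrapping shows that solutions of Sobolev class are gauge equivalent to smooth ones. Part 2 follows from part 1, (14) and Lemma 7. Since $G$ is compact, compactness also holds modulo based gauge transformations.

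### 5.3. Regularity and orientation

The stabilizer of $(u,A)$ in the gauge group is a compact Lie group. Its Lie algebra consists of the parallel sections $\xi$ of $\mathfrak g_P$ with $X_\xi(u)=0$. The next argument extends the one in [W, §7.2], which is credited there to [CGMS].

**Lemma 8.** *Let $\tau$ be a regular value of $\mu^{\mathfrak z}$ and let $\overline{\mu(u)}=\tau$. If all $A$-parallel sections of $\mathfrak g_P$ are constants in $\mathfrak z$, then $(u,A)$ has finite stabilizer.*

*Proof.* Let $\xi\in\mathfrak z$ satisfy $X_\xi(u)=0$. Since $P$ is connected, $u$ takes values in one component $Y$ of the zero set of $X_\xi$. This is a connected Hamiltonian $G$-manifold with proper moment map. By the convexity theorem for proper moment maps [LMTW], the intersection of $\mu(Y)$ with a closed Weyl chamber is convex. So is its projection to $\mathfrak z$, which is $\mu^{\mathfrak z}(Y)$.

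The mean of a continuous map into a finite-dimensional convex set lies in that set. Hence $\tau=\mu^{\mathfrak z}(x)$ for some $x\in Y$. At $x$ we have $d\langle\mu^{\mathfrak z},\xi\rangle=0$. Since $\tau$ is regular, $\xi=0$. ∎

For a torus, the hypothesis on parallel sections always holds. For general $G$, choose $\varepsilon_0\in(0,1]$ with $\varepsilon_0E\le\eta^2$. If $\varepsilon\le\varepsilon_0$, then (14) gives $\|{*F_A}-\kappa\|^2\le\varepsilon E\le\eta^2$. Applying Lemma 6 to $\xi-\overline\xi$ shows that every parallel section $\xi$ is a central constant. So all stabilizers are finite in the ranges claimed.

Let $\mathcal S_\varepsilon$ be the section defined by $(*_\varepsilon)$. Split the sections of $\mathfrak g_P$ as $\{\overline s=0\}\oplus\mathfrak z$. Under this splitting $\mathcal S_1$ is the vortex section, which is Fredholm and oriented [CGMS, §4]. The difference
$$\mathcal S_\varepsilon-\mathcal S_1=\big(0,\ (\varepsilon-1)(\mu(u)-\overline{\mu(u)}),\ 0\big)$$
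contains no derivatives, so its linearization $W^{k,2}\to W^{k-1,2}$ is compact. Thus all $\mathcal S_\varepsilon$ are Fredholm of the same index, and the orientation at $\varepsilon=1$ extends uniquely over the family. This proves part 3, and Theorem A. ∎

**Remark.** Coprimality cannot simply be omitted from parts 1 and 2. For $SU(2)$ acting on $\mathbb C^2$, the trivial connection with any constant section solves $(*_0)$. However, if $\langle\mu,\zeta\rangle$ is proper for some $\zeta\in\mathfrak z$, then part 2 holds for every $P$. Indeed, the third equation forces $\langle\mu(u),\zeta\rangle=\langle\tau,\zeta\rangle$ at some point. This bounds $\min\varphi$, and (15) applies.

## 6. Proof of Theorem B

Put $E=E(\sigma,B)$. For any $J\in\mathcal J$ and any solution of (1), identity (13) gives
$$D+\|\mu(u)-\sigma\|^2=E,\qquad\|F_A\|^2\le E .$$
We may assume $E\ge0$, since otherwise there are no solutions. At some point of $P$ we then have

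$$
|\mu(u)-\sigma|\le(E/|\Sigma|)^{1/2}. \tag{16}
$$

**Stabilizers.** These are finite for every $J\in\mathcal J$. In the torus case this is Lemma 8 with $\tau=\sigma-\kappa$. In the other case, (16) shows that $\mathfrak g_{u(p)}=0$ at some point $p$. A parallel section $\xi$ with $X_\xi(u)=0$ vanishes at $p$, hence everywhere.

**Barriers.** Put
$$h_1=1+|\sigma|+(E/|\Sigma|)^{1/2},\qquad L=t_0^{-1}\big(E+C_\Sigma(1+\sqrt E)\big).$$
A *barrier* for $J$ is a compact interval $I\subset[h_1,\infty)$ of length greater than $L$, at every level of which $J$ is stretched. Admissible structures have barriers arbitrarily far out.

If $I$ is a barrier, then every solution has $\max\varphi<\max I$. Otherwise (16) would give $I\subset\varphi(\Sigma)$, contradicting Theorem 5. By Lemma 7, (1) is then a regular moduli problem. Write $\chi(J)$ for its Euler class.

**Comparison.** For $J,J'\in\mathcal J$, the path $J_t=J\big((1-t)g_J+tg_{J'}\big)$ is constant wherever $J=J'$. Along this path all solutions lie in one compact set in each of two situations:

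* **(a)** $J$ and $J'$ agree along $H^{-1}(I)$ for a barrier $I$ of $J$. Then $I$ is a barrier for every $J_t$.
* **(b)** $J$ belongs to a convex structure for $\sigma$, and $J'=J$ outside a compact set. This is the maximum principle of [CGMS, Lemma 2.7], whose bound is uniform over all structures that agree with $J$ outside a fixed compact set.

In both situations Lemma 7 shows that the path is a homotopy of regular moduli problems, so $\chi(J)=\chi(J')$.

Now let $J_1$ be admissible, and let $J$ be either admissible or part of a convex structure for $\sigma$. Choose a barrier $I$ for $J_1$. By splicing, find $J'$ equal to $J_1$ along $H^{-1}(I)$ and equal to $J$ outside a compact set. Then $\chi(J')=\chi(J_1)$ by (a). If $J$ is convex, $\chi(J')=\chi(J)$ by (b). If $J$ is admissible, the same equality follows from (a), using a sufficiently distant barrier of $J$. Hence $\chi(J)=\chi(J_1)$. ∎

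Theorems A and B together show that, for a torus, the invariants of [CGMS] for any convex structure are computed by the decoupled equations $(*_0)$ for any admissible $J$.

## 7. Proof of Theorem C

**Part 1.** By (14) and §§5.2–5.3, it suffices to bound the images of solutions uniformly. Let $\Delta=-d^*d$, and let $w=d_Au(v)$ for a unit vector $v$. For any pair with $\bar\partial_{J,A}u=0$, the computation in the proof of [CGMS, Lemma 2.7] gives
$$
\Delta f(u)=\operatorname{Hess}f(w,w)+\operatorname{Hess}f(Jw,Jw)-df\big(JX_{*F_A}(u)\big).
$$
Insert $*F_A=\kappa-\varepsilon(\mu(u)-\tau)$. By (2) and the growth condition, $\Delta f(u)\ge-Cf(u)$ wherever $f(u)$ is large. So, for a large constant $c$, the positive Lipschitz function $Q=\max(f(u),c)$ satisfies $\Delta Q\ge-CQ$ weakly. The mean value inequality for subsolutions gives
$$\max Q\le C_1\int_\Sigma Q,$$
with $C_1$ independent of $\varepsilon$ and the solution.

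The function $\langle\mu(u),\zeta\rangle$ is uniformly bounded below and has mean $\langle\tau,\zeta\rangle$. By Markov's inequality it is uniformly bounded above outside a set of area at most $1/(2C_1)$. Since $\langle\mu,\zeta\rangle$ is proper, there is a uniform constant $s$ with $Q\le s$ outside that set. Therefore
$$\max Q\le C_1s|\Sigma|+\tfrac12\max Q .$$
This bounds $f(u)$, and $f$ is proper.

For a linear action on $\mathbb C^N$ with proper moment map, the weights lie in an open half-space, which gives $\zeta$. The function $f=|z|^2/2$ has $df(iX_\xi)=2\langle\mu,\xi\rangle$, so it satisfies (2) and the growth condition. This recovers [W, Theorem 7.3].

**Part 2.** For $0\le y<1$ put
$$L(y)=3-\log(1-y),\qquad k(y)=\frac1{(1-y)L(y)^2}-\frac19 .$$
Then $k(0)=0$, $k(y)\to\infty$ as $y\to1$, and
$$k'=\frac{L-2}{(1-y)^2L^3}>0,\qquad \int_0^1k\,dy=\int_3^\infty\frac{dL}{L^2}-\frac19=\frac29 .$$

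Let $X$ be the open unit disc with its usual complex structure $J$, and let $\omega$ be $2k'(|z|^2)$ times the Euclidean area form. With a suitable identification $\mathfrak g=\mathbb R$, the rotation action has moment map $\mu=k(|z|^2)$. The map
$$z\mapsto\big(2k(|z|^2)/|z|^2\big)^{1/2}z$$
is an equivariant symplectomorphism onto $(\mathbb R^2,\omega_0)$.

The Kähler metric is complete, because $\sqrt{k'}\ge1/\big(\sqrt3\,(1-y)L\big)$ and $\int^\infty dL/L=\infty$. The function $f=-\log(1-|z|^2)$ is proper and subharmonic, and
$$df(JX_{\mu-\tau})=(\mu-\tau)\langle\nabla f,\nabla\mu\rangle\ge0\qquad\text{where }\mu\ge\tau .$$
So $(f,J)$ is convex for every $\tau$. Also $\mu$ is proper and bounded below.

Let $\Sigma$ be a round sphere, and choose $P$ so that $P\times_{S^1}\mathbb C$ has degree one. Fix $\tau\ge2/9$, which is a regular value.

For a solution of $(*_0)$ the connection has constant curvature. So $u$ is a holomorphic section of $\mathcal O(1)$, with its Fubini–Study metric, satisfying $|u|<1$. In suitable unitary homogeneous coordinates,
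$$|u|^2=cy,\qquad y=\frac{|z_0|^2}{|z_0|^2+|z_1|^2},\qquad 0\le c<1 .$$
The function $y$ is uniformly distributed on $[0,1]$. Hence
$$\overline{\mu(u)}=\int_0^1k(cy)\,dy<\frac29\le\tau .$$
Thus $(*_0)$ has no solutions, and its Euler class is zero.

By Theorem B, the Euler class of $(*_1)$ for $J$ equals that for the standard convex structure on $\mathbb R^2=\mathbb C$. The latter is integration over $\mathbb{CP}^1$ [W, §7.3], and takes the value $1$ on the positive generator of $H^2_{S^1}(\mathbb C)$ [CGMS, Theorem B]. So the two Euler classes differ. ∎
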